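\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[The boundary penalty formula]{A short proof of the boundary penalty formula for functionals of linear growth on metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hakkarainen, Kinnunen, Lahti and Lehtel\"a proved that, on a doubling metric measure space with a Poincar\'e inequality, the boundary values in a minimization problem of linear growth can be written as a penalty term. We give a short proof from a cut-off inequality and two covering arguments. It uses no structure theory of sets of finite perimeter or of jump sets, and it shows that the locality assumption on the space is unnecessary.
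\end{abstract}
\maketitle

\section{Introduction}

Let $(X,d,\mu)$ be a complete metric measure space. We assume that $\mu$ is doubling with constant $c_d$, and that $X$ supports a $(1,1)$-Poincar\'e inequality with constant $c_P$ and dilation $\lambda$. Closed bounded sets are then compact. Balls are open. The codimension one Hausdorff measure is
\[
\cH(A)=\lim_{\delta\to0}\ \inf\Big\{\sum_i\frac{\mu(B(x_i,r_i))}{r_i}:\ A\subset\bigcup_iB(x_i,r_i),\ r_i\le\delta\Big\}.
\]
Let $f:[0,\infty)\to[0,\infty)$ be convex and nondecreasing, with $mt\le f(t)\le M(1+t)$ for some $0<m\le M<\infty$. Put $f_\infty=\lim_{t\to\infty}f(t)/t$. For $W$ open and $u\in L^1_\loc(W)$, define
\[
\F(u,W)=\inf\Big\{\liminf_{i\to\infty}\int_Wf(g_{u_i})\,d\mu:\ u_i\in\mathrm{Lip}_\loc(W),\ u_i\to u\text{ in }L^1_\loc(W)\Big\},
\]
where $g_{u_i}$ is the minimal $1$-weak upper gradient. For other sets, take the infimum over open supersets. The choice $f(t)=t$ gives the total variation $\|Du\|$, the perimeter $P(E,\cdot)=\|D\chi_E\|$, and the space $\BV(W)=\{u\in L^1(W):\|Du\|(W)<\infty\}$. A real number $T_Wu(x)$ is the \emph{trace} of $u$ from $W$ at $x$ if
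\[
\lim_{r\to0}\fint_{B(x,r)\cap W}|u-T_Wu(x)|\,d\mu=0 .
\]

\begin{theorem}\label{main}
Let $\Omega\Subset\Omega^*$ be bounded open sets, let $S=\partial\Omega$, and let $h\in\BV(\Omega^*)$. Assume:
\begin{enumerate}
\item[(H1)] there are $c_S>0$ and $0<R<\dist(S,X\setminus\Omega^*)$ such that $\cH(S\cap B(x,r))\le c_S\,\mu(B(x,r))/r$ for all $x\in S$ and $0<r\le R$;
\item[(H2)] every $u\in\BV(\Omega)$ has an extension $v\in\BV(X)$ with $\|Dv\|(S)=0$;
\item[(H3)] $\liminf_{r\to0}\mu(B(x,r)\cap\Omega)/\mu(B(x,r))>0$ for $\cH$-a.e.\ $x\in S$;
\item[(H4)] $T_{X\setminus\overline\Omega}\,h(x)$ exists for $\cH$-a.e.\ $x\in S$.
\end{enumerate}
Then $P(\Omega,\cdot)=\theta_\Omega\,\cH|_S$ for a Borel function $\theta_\Omega$. For every $u\in\BV(\Omega)$, the trace $T_\Omega u$ exists $\cH$-a.e.\ on $S$, the function $w=u\chi_\Omega+h\chi_{\Omega^*\setminus\Omega}$ belongs to $\BV(\Omega^*)$, and
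\begin{equation}\label{formula}
\F(w,\Omega^*)=\F(u,\Omega)+f_\infty\int_S|T_\Omega u-T_{X\setminus\overline\Omega}\,h|\,\theta_\Omega\,d\cH+\F(h,\Omega^*\setminus\overline\Omega).
\end{equation}
Consequently, minimizing $\F(w,\Omega^*)$ over all $w\in\BV(\Omega^*)$ with $w=h$ a.e.\ in $\Omega^*\setminus\Omega$ is equivalent to minimizing the sum of the first two terms on the right of \eqref{formula} over all $u\in\BV(\Omega)$.
\end{theorem}

\subsection*{Previous results}
For the Euclidean case, see \cite[p.~582]{GMS}. In metric spaces, Theorem~\ref{main} is the main result of Hakkarainen, Kinnunen, Lahti and Lehtel\"a \cite[Theorem 5.13]{HKLL}. They make three further assumptions:
\begin{itemize}
\item the extension in (H2) satisfies a norm bound;
\item $\Omega^*\setminus\Omega$ also satisfies the density condition (H3);
\item $X$ is \emph{local}: the perimeter densities of two nested sets of locally finite perimeter agree $\cH$-a.e.\ on the intersection of their measure theoretic boundaries.
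\end{itemize}
Under the two density conditions, the measure theoretic boundary of $\Omega$ is $\cH$-almost all of $S$. Their $\theta_\Omega$ is therefore the same as ours.

The proof in \cite{HKLL} first shows that $\F(w,\cdot)$ is a measure, and identifies its singular part by a weak* lower semicontinuity argument. It then develops results on traces, their integrability, and gluing. These rest on Ambrosio's representation and density theorems for sets of finite perimeter \cite[Theorems 5.3, 5.4]{A}, the decomposition of the variation measure \cite[Theorem 5.3]{AMP}, and the Lebesgue point theorem for $\BV$ functions \cite[Theorem 3.5]{KKST14}. The later trace theorems in \cite{L1,LS,L2} also use that decomposition and that Lebesgue point theorem. Related boundary value problems for $f(t)=t$ are studied in \cite{KLLS,GM}. I know of no other proof of the theorem of \cite{HKLL}.

\subsection*{What is new}
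The proof below uses none of these structure theorems, no result of \cite{HKLL}, and none of the three further assumptions. It does not need to know that $\F(w,\cdot)$ is a measure.

The main point is the crude inequality of Lemma~\ref{removal}, which bounds the variation of a function on a compact set by the size of the function there. Applied to $w$, it proves that $w\in\BV(\Omega^*)$. Applied to $w$ minus a step function, it gives the \emph{exact} density of $\|Dw\|$ on $S$, because its non-sharp constant multiplies only an error term. The existence of traces and the required integrability both come from one more inequality, Lemma~\ref{osc}.

The proof of Theorem~\ref{main} occupies Sections~\ref{lemmas} and~\ref{proof}. The appendix, which is not needed for it, gives a short proof of the integral representation of \cite{HKLL} as well.

The techniques have classical origins. Lemma~\ref{cut} is the usual fundamental estimate of relaxation theory (compare \cite[Lemma 3.2]{HKLL}), with convexity replacing the averaging over layers. Lemma~\ref{removal} refines the standard proof that $\cH(\partial\Omega)<\infty$ implies finite perimeter; see \cite[Proposition 3.62]{AFP} and \cite[Proposition 6.3]{KKST12}. Lemma~\ref{osc} follows the coarea and covering method of \cite{MZ,KKST08}, also used in \cite[Proposition 5.12]{HKLL}. Related Euclidean estimates for maximal functions appear in \cite{Ad,W}.

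\section{Background}

Besides basic measure theory and the $5r$-covering lemma, we use three standard facts. All three also underlie the original proof.

\smallskip\noindent
\textbf{Upper gradients} \cite[Chapters 1, 2]{BB}. For locally Lipschitz functions, $g_u$ is local, is subadditive in $u$, is at most the pointwise Lipschitz constant, vanishes a.e.\ on each level set of $u$, and does not increase under truncation. If $0\le\eta\le1$, then \cite[Lemma 2.18]{BB}
\begin{equation}\label{leibniz}
g_{\eta u+(1-\eta)v}\le\eta g_u+(1-\eta)g_v+|u-v|g_\eta .
\end{equation}

\smallskip\noindent
\textbf{Variation measure and coarea formula} \cite[Theorem 3.4, Proposition 4.2]{M}. If $W$ is open and $\|Du\|(W)<\infty$, then $\|Du\|$ is a Radon measure on $W$, and $\|Du\|(W)=\int_\R P(\{u>t\},W)\,dt$.

\smallskip\noindent
\textbf{Sobolev--Poincar\'e inequality.} There are $q>1$, $\kappa>1$ and $C$, depending only on $c_d,c_P,\lambda$, such that for every ball $B$ of radius $s$ and every $u\in L^1_\loc(\kappa B)$,
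\begin{equation}\label{SP}
\Big(\fint_B|u-u_B|^q\,d\mu\Big)^{1/q}\le Cs\,\frac{\|Du\|(\kappa B)}{\mu(B)},\qquad\text{where }u_B=\fint_Bu\,d\mu .
\end{equation}
This is the inequality of \cite{HK}, \cite[Theorem 4.21]{BB}, applied to Lipschitz approximations of $u$.

\smallskip
We also record some immediate consequences of the definitions. The set function $\F(u,\cdot)$ is increasing, and additive on disjoint open sets. The total variation is a seminorm in $u$ that vanishes on constants. On open sets it is lower semicontinuous under $L^1$ convergence and does not increase under truncation. Convexity gives $f(s+t)\le f(s)+f_\infty t$ for $s,t\ge0$. Hence, for open $W$,
\begin{equation}\label{upper}
\F(u,W)\le f(0)\mu(W)+f_\infty\|Du\|(W).
\end{equation}
If $p\ge0$ and $f(t)\ge pt-b$ for all $t$, then for bounded open $W$,
\begin{equation}\label{lower}
\F(u,W)\ge p\|Du\|(W)-b\mu(W).
\end{equation}
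Every $p\in[0,f_\infty)$ admits such a number $b$.

We write $N_r(S)=\{x:\dist(x,S)<r\}$ and
\begin{gather*}
M_rv(x)=\sup_{0<s<r}\fint_{B(x,s)}|v|\,d\mu,\qquad v^*(x)=\lim_{r\to0}M_rv(x),\\
\omega_rv(x)=\sup_{0<s,s'<r}\fint_{B(x,s)}\fint_{B(x,s')}|v(y)-v(y')|\,d\mu(y')\,d\mu(y).
\end{gather*}
The averages are Borel in $x$ and left continuous in the radii. So the suprema can be taken over rational radii, and these functions are Borel. Traces are measurable, being limits of averages.

\section{Four lemmas}\label{lemmas}

\begin{lemma}\label{cut}
Let $W,A,A'$ be open with $W\subset A\cup A'$, and let $u,v\in L^1_\loc(A\cup A')$. Let $\eta:X\to[0,1]$ be Lipschitz, equal to $1$ on $W\setminus A'$, equal to $0$ on $W\setminus A$, and locally constant on $W\setminus T$ for some compact $T\subset A\cap A'$. Then
\[
\F(\eta u+(1-\eta)v,W)\le\F(u,A)+\F(v,A')+f_\infty\int_T|u-v|\,g_\eta\,d\mu .
\]
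\end{lemma}

\begin{proof}
Take sequences $u_i$ and $v_i$ whose energies converge to $\F(u,A)$ and $\F(v,A')$, as in the definition of $\F$. Put $w_i=\eta u_i+(1-\eta)v_i$ on $W$, omitting a term where its coefficient is zero. This function equals $u_i$ near $W\setminus A'$ and $v_i$ near $W\setminus A$. So it is locally Lipschitz, and $w_i\to\eta u+(1-\eta)v$ in $L^1_\loc(W)$. By \eqref{leibniz} and convexity,
\[
f(g_{w_i})\le\eta f(g_{u_i})+(1-\eta)f(g_{v_i})+f_\infty|u_i-v_i|\,g_\eta\chi_T\quad\text{a.e.\ in }W.
\]
Integrate, and use that $u_i-v_i\to u-v$ in $L^1(T)$.
\end{proof}

\begin{lemma}\label{null}
Let $U$ be bounded and open, let $w\in\BV(U)$, and let $S\subset U$ be compact with $\mu(S)=0$. Then
\[
\F(w,U)=\F(w,U\setminus S)+f_\infty\|Dw\|(S).
\]
\end{lemma}

\begin{proof}
Write $N_r=N_r(S)$, $V_r=\{x\in U:\dist(x,S)>r\}$ and $L=\lim_{r\to0}\F(w,V_r)$. Let $W$ be $U$ or $U\setminus S$, and let $r$ be small. Apply Lemma~\ref{cut} with $u=v=w$, $A=W\cap N_{4r}$, $A'=V_r$, and a cut-off $\eta$ equal to $1$ on $N_{2r}$ and to $0$ outside $N_{3r}$. Together with \eqref{upper}, this gives
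\[
\F(w,W)\le\F(w,V_r)+f(0)\mu(N_{4r})+f_\infty\|Dw\|(W\cap N_{4r}).
\]
Letting $r\to0$, we get $\F(w,W)\le L+f_\infty\|Dw\|(W\cap S)$. The case $W=U\setminus S$ shows that $L=\F(w,U\setminus S)$, since $V_r\subset U\setminus S$. The case $W=U$ then proves ``$\le$''.

Conversely, $V_r$ and $N_r$ are disjoint. So for $0\le p<f_\infty$, \eqref{lower} gives
\[
\F(w,U)\ge\F(w,V_r)+p\|Dw\|(N_r)-b\mu(N_r).
\]
Let $r\to0$ and then $p\to f_\infty$.
\end{proof}

\begin{lemma}\label{removal}
Let $U$ be open, let $z\in L^1(U)$, and let $K\subset U$ be compact with $\cH(K)<\infty$. Then
\[
\|Dz\|(U)\le\|Dz\|(U\setminus K)+c_d^2\int_Kz^*\,d\cH .
\]
In particular, if $z\in\BV(U)$, then
\begin{equation}\label{key}
\|Dz\|(K)\le c_d^2\int_Kz^*\,d\cH .
\end{equation}
\end{lemma}

\begin{proof}
Truncating $z$ at the levels $\pm n$ does not increase the right-hand side. By lower semicontinuity, we may therefore assume that $z$ is bounded.

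Fix $0<\delta<\dist(K,X\setminus U)$, and split $K$ into the Borel sets
\[
K_j=\{x\in K:(j-1)\delta\le M_\delta z(x)<j\delta\},\qquad j\ge1 .
\]
Cover $K_j$ by balls $B$ that meet $K_j$, have radii $r_B\le\delta/4$, and satisfy $\sum_B\mu(B)/r_B\le\cH(K_j)+2^{-j}$. If $x\in B\cap K_j$, then $2B\subset B(x,3r_B)\subset4B$. Hence $\int_{2B}|z|\,d\mu\le c_d^2\,j\delta\,\mu(B)$. From all these balls choose a finite cover $\mathcal B$ of $K$. Then
\[
\sum_{B\in\mathcal B}\frac1{r_B}\int_{2B}|z|\,d\mu
\le c_d^2\sum_jj\delta\big(\cH(K_j)+2^{-j}\big)
\le c_d^2\Big(\int_K(M_\delta z+\delta)\,d\cH+2\delta\Big)=:I_\delta .
\]
By bounded convergence, $I_\delta\to c_d^2\int_Kz^*\,d\cH$ as $\delta\to0$.

Let $\eta=\min\{1,\sum_{B\in\mathcal B}(1-\dist(\cdot,B)/r_B)_+\}$. This function equals $1$ near $K$, has compact support in $U$, and satisfies $g_\eta\le\sum_{B\in\mathcal B}\chi_{2B}/r_B$ a.e. Apply Lemma~\ref{cut} with $f(t)=t$, $W=A=U$, $A'=U\setminus K$, $u=0$ and $v=z$. It gives
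\[
\|D((1-\eta)z)\|(U)\le\|Dz\|(U\setminus K)+I_\delta .
\]
Since $\|\eta z\|_{L^1(U)}\le\delta I_\delta\to0$, lower semicontinuity finishes the proof.
\end{proof}

The next lemma is the only place in the proof of Theorem~\ref{main} where the Poincar\'e inequality is used.

\begin{lemma}\label{osc}
Assume \textup{(H1)}, and let $v\in\BV(\Omega^*)$ and $0<r\le R/(5\kappa)$. Then
\[
\int_S\omega_rv\,d\cH\le C\,\|Dv\|(N_{\kappa r}(S)),\qquad C=C(c_d,c_P,\lambda,c_S).
\]
\end{lemma}

\begin{proof}
Put $N=N_{\kappa r}(S)$. Since $|v(y)-v(y')|=\int_\R|\chi_{\{v>t\}}(y)-\chi_{\{v>t\}}(y')|\,dt$, we have $\omega_rv\le\int_\R\omega_r\chi_{\{v>t\}}\,dt$. By Tonelli's theorem and the coarea formula, it suffices to treat $v=\chi_E$ with $P(E,N)<\infty$. For $x\in S$, put
\[
e(x,s)=\frac{\min\{\mu(B(x,s)\cap E),\,\mu(B(x,s)\setminus E)\}}{\mu(B(x,s))},\qquad e(x)=\sup_{0<s<r}e(x,s).
\]

We claim that $\omega_r\chi_E(x)\le2c_d\,e(x)$. This is trivial unless $e(x)<1/(2c_d)$, so assume that inequality. Let $s\le s'\le2s$ with $s'<r$. Whichever of $E$ and $X\setminus E$ fills at least half of $B(x,s)$ fills a fraction at least $1/(2c_d)>e(x)$ of $B(x,s')$. It must therefore fill more than half of $B(x,s')$. So the same set is in the majority at all radii below $r$. The other set fills a fraction at most $e(x)$ of each of these balls. Thus $\omega_r\chi_E(x)\le2e(x)$, and the claim follows.

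It remains to estimate $\int_Se\,d\cH$. For $\chi_E$ and $B=B(x,s)$, the left side of \eqref{SP} is at least $\frac12e(x,s)^{1/q}$. So, given $\tau>0$, each $x\in S$ with $e(x)>\tau$ is the centre of a ball $B$ of radius $s<r$ with
\[
\mu(B)/s\le C\tau^{-1/q}P(E,\kappa B).
\]
By the $5r$-covering lemma, choose countably many such balls $B_i$, of radii $s_i$, so that the $\kappa B_i$ are disjoint and the $5\kappa B_i$ cover $\{x\in S:e(x)>\tau\}$. By (H1) and doubling,
\[
\cH(\{x\in S:e(x)>\tau\})\le C\sum_i\frac{\mu(B_i)}{s_i}\le C\tau^{-1/q}P(E,N).
\]
Since $q>1$, integration over $0<\tau<1$ gives $\int_Se\,d\cH\le CP(E,N)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

By (H1) and compactness, $\cH(S)<\infty$. The definition of $\cH$ gives $\mu(S)\le\delta\cH(S)$ for all $\delta>0$, so $\mu(S)=0$. Fix $u\in\BV(\Omega)$, and let $v$ be its extension from (H2).

\smallskip\noindent
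\emph{Step 1: the trace exists.} As $r\to0$, the functions $\omega_rv$ decrease and $\|Dv\|(N_{\kappa r}(S))\to\|Dv\|(S)=0$. By Lemma~\ref{osc}, $\omega_rv(x)\to0$ for $\cH$-a.e.\ $x\in S$. For $s,s'<r$ we have
\[
|v_{B(x,s)}-v_{B(x,s')}|\le\fint_{B(x,s)}|v-v_{B(x,s')}|\,d\mu\le\omega_rv(x).
\]
So at such a point the averages $v_{B(x,s')}$ converge to a real number $\alpha(x)$ as $s'\to0$, and $\fint_{B(x,s)}|v-\alpha(x)|\,d\mu\to0$ as $s\to0$. By (H3), $\alpha=T_\Omega u$ holds $\cH$-a.e.\ on $S$. Write also $\beta=T_{X\setminus\overline\Omega}\,h$.

\smallskip\noindent
\emph{Step 2: $w$ and $\chi_\Omega$ belong to $\BV(\Omega^*)$.} For $r=R/(5\kappa)$ and $x\in S$,
\[
v^*(x)\le\omega_rv(x)+\fint_{B(x,r/2)}|v|\,d\mu .
\]
The last term is bounded on $S$, by doubling. So $v^*\in L^1(S,\cH)$ by Lemma~\ref{osc}, and in the same way $h^*\in L^1(S,\cH)$. Now $w^*\le v^*+h^*$, and
\[
\|Dw\|(\Omega^*\setminus S)=\|Du\|(\Omega)+\|Dh\|(\Omega^*\setminus\overline\Omega)<\infty .
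\]
Lemma~\ref{removal} with $K=S$ gives $w\in\BV(\Omega^*)$. It also gives $\chi_\Omega\in\BV(\Omega^*)$, because $\chi_\Omega$ is bounded and is locally constant off $S$.

\smallskip\noindent
\emph{Step 3: the variation of $w$ on $S$.} By \eqref{key}, the Radon measures $\|Dw\|$ and $P(\Omega,\cdot)$ vanish on compact $\cH$-null subsets of $S$. By inner regularity and the Radon--Nikodym theorem,
\[
\|Dw\|\big|_S=\rho\,\cH|_S\quad\text{and}\quad P(\Omega,\cdot)=\theta_\Omega\,\cH|_S
\]
with $\rho,\theta_\Omega\in L^1(S,\cH)$. For rational $a,b$, let $z=w-b-(a-b)\chi_\Omega$. This function equals $u-a$ in $\Omega$ and $h-b$ in $\Omega^*\setminus\overline\Omega$. Since $\mu(S)=0$, the definition of traces gives $z^*\le|\alpha-a|+|\beta-b|$ at $\cH$-a.e.\ point of $S$. For each compact $K\subset S$, the triangle inequality and \eqref{key} now give
\[
\Big|\,\|Dw\|(K)-|a-b|\,P(\Omega,K)\Big|\le\|Dz\|(K)\le c_d^2\int_K\big(|\alpha-a|+|\beta-b|\big)\,d\cH .
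\]
Since $K$ is arbitrary and $\cH|_S$ is inner regular,
\[
\big|\rho-|a-b|\,\theta_\Omega\big|\le c_d^2\big(|\alpha-a|+|\beta-b|\big)\qquad\cH\text{-a.e.\ on }S .
\]
At $\cH$-a.e.\ $x\in S$ this holds for all rational $a,b$ at once. Letting $a\to\alpha(x)$ and $b\to\beta(x)$, we obtain $\rho=|\alpha-\beta|\,\theta_\Omega$.

\smallskip\noindent
\emph{Step 4: conclusion.} The set $\Omega^*\setminus S$ is the disjoint union of the open sets $\Omega$ and $\Omega^*\setminus\overline\Omega$. By Lemma~\ref{null},
\[
\F(w,\Omega^*)=\F(u,\Omega)+\F(h,\Omega^*\setminus\overline\Omega)+f_\infty\|Dw\|(S).
\]
By Step 3, this is \eqref{formula}. By Step 2, $u\mapsto w$ is a bijection from $\BV(\Omega)$ onto the set of functions in $\BV(\Omega^*)$ that equal $h$ a.e.\ outside $\Omega$; its inverse is restriction. The term $\F(h,\Omega^*\setminus\overline\Omega)$ is finite by \eqref{upper} and does not depend on $u$. So the two minimization problems are equivalent. \qed

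\begin{remark}
As in \cite{HKLL}, (H4) is automatic if $\Omega^*\setminus\overline\Omega$ also has the extension property and has positive lower density $\cH$-a.e.\ on $S$. Indeed, $\cH$-almost all of $S$ then lies in $\partial(\Omega^*\setminus\overline\Omega)$. By \eqref{key}, the extension of $h|_{\Omega^*\setminus\overline\Omega}$ has no variation on $S$, and Step 1 applies to it.
\end{remark}

\begin{remark}
Dropping locality does enlarge the class of spaces. Let $X$ consist of four unit segments joined at a common endpoint $o$, with the length metric and length measure. A union of $k$ segments has perimeter $\min\{k,4-k\}$, concentrated at $o$. The cases $k=1,2$ show that $X$ is not local. Theorem~\ref{main} still applies, for example when $\Omega$ is the open half of a segment adjacent to $o$ and $h$ is Lipschitz.
\end{remark}

\appendix
\section{The integral representation}

The following statement combines \cite[Theorems 3.6, 4.1, 4.4]{HKLL}. As in that paper, the upper bound uses discrete convolutions. Comparison with rational constants, as in Step 3 above, replaces the equi-integrability lemma and the theorems of Dunford--Pettis and Mazur.

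\begin{theorem}
Let $U$ be open, let $u\in L^1_\loc(U)$ with $\F(u,U)<\infty$, and let $\|Du\|=a\mu+\|Du\|^s$ be the Lebesgue decomposition. Then $\F(u,\cdot)$ is a Radon measure on $U$, and
\[
\F(u,\cdot)=\varphi\,\mu+f_\infty\|Du\|^s,\qquad f(a)\le\varphi\le f(C_0a)\quad\mu\text{-a.e.},
\]
where $C_0=C_0(c_d,c_P,\lambda)$.
\end{theorem}

\begin{proof}
Write $\Phi=\F(u,\cdot)$. The measure $\sigma=f(0)\mu+f_\infty\|Du\|$ is finite on $U$, because $f(0)\mu(U)$ and $m\|Du\|(U)$ are both at most $\Phi(U)$.

\emph{Measure property.} We use the De Giorgi--Letta criterion \cite[Theorem 1.53]{AFP}. Suppose that an increasing function of open sets vanishes on $\emptyset$, is subadditive, is superadditive on disjoint sets, and satisfies $\Phi(W)=\sup_{A\Subset W}\Phi(A)$. Then its extension by infima over open supersets is a Borel measure.

Let $K\subset A\Subset W\subset U$ with $K$ compact. Take $\eta=1$ near $K$, with $\supp\eta\subset A$. Lemma~\ref{cut} with $A'=W\setminus K$ and \eqref{upper} give $\Phi(W)\le\Phi(A)+\sigma(W\setminus K)$. This proves inner regularity. Next let $W\Subset A\cup A'\subset U$. The compact sets $\overline W\setminus A'$ and $\overline W\setminus A$ are disjoint, so we can take $\eta=1$ near the first and $\eta=0$ near the second. Lemma~\ref{cut} gives $\Phi(W)\le\Phi(A)+\Phi(A')$. With inner regularity, this proves subadditivity. The other conditions are clear. Write the resulting finite measure as $\Phi=\varphi\mu+\Phi^s$.

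\emph{Lower bound and singular part.} By outer regularity, \eqref{upper} and \eqref{lower} hold on bounded Borel subsets of $U$. So for each supporting line $pt-b$ of $f$ at a positive rational point,
\[
\varphi\ge pa-b\quad\text{a.e.},\qquad p\|Du\|^s\le\Phi^s\le f_\infty\|Du\|^s .
\]
Choose one line at each such point and take the supremum. This gives $\varphi\ge f(a)$ and $\Phi^s=f_\infty\|Du\|^s$.

\emph{Upper bound.} Let $V\Subset W\subset U$ be open. Let $r$ be so small that $N_\ell(V)\subset W$, where $\ell=4\kappa r$. Take a maximal $r$-separated set $\{x_i\}$ in $X$, and put $B_i=B(x_i,r)$. Normalizing the functions $(1-\dist(\cdot,B_i)/r)_+$ gives a partition of unity by $(C/r)$-Lipschitz functions $\phi_i$ that vanish outside $2B_i$. On $V$ put $u_r=\sum_iu_{B_i}\phi_i$, summing over those $i$ for which $2B_i$ meets $V$. By \eqref{SP}, doubling and bounded overlap,
\[
\int_V|u_r-u|\,d\mu\le\sum_i\int_{2B_i}|u-u_{B_i}|\,d\mu\le Cr\|Du\|(W)\to0\quad\text{as }r\to0 .
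\]
Let $x\in V$ and $B=B(x,4r)$. Near $x$, the sum $u_r-u_B=\sum_i(u_{B_i}-u_B)\phi_i$ has boundedly many nonzero terms. For each of them $B_i\subset B$, so $|u_{B_i}-u_B|\le C\fint_B|u-u_B|\,d\mu$. By \eqref{SP} and doubling,
\[
g_{u_r}(x)\le C_0\,\frac{\|Du\|(B(x,\ell))}{\mu(B(x,\ell))}\qquad\text{for a.e.\ }x\in V .
\]
For rational $c\ge0$, put $\nu_c=(a-c)_+\mu+\|Du\|^s$. Then $\|Du\|\le c\mu+\nu_c$, and so
\[
f(g_{u_r}(x))\le f(C_0c)+f_\infty C_0\,\frac{\nu_c(B(x,\ell))}{\mu(B(x,\ell))}.
\]
By Tonelli's theorem and doubling, the integral of the last fraction over $V$ is at most $c_d\nu_c(W)$. Letting $r\to0$ and then exhausting $W$ by sets $V$, we get
\[
\Phi(W)\le f(C_0c)\mu(W)+f_\infty C_0c_d\,\nu_c(W).
\]
By outer regularity this extends to Borel sets. Hence $\varphi\le f(C_0c)+f_\infty C_0c_d(a-c)_+$ a.e., for all rational $c\ge0$ at once. Letting $c\to a(x)$ gives $\varphi\le f(C_0a)$.
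\end{proof}

\end{document}
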